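# X-ray cross-correlation analysis of dense two-dimensional systems with an arbitrary number of clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In coherent scattering from a disordered system, interference between clusters hides the single-cluster part of the angular cross-correlation function (CCF) as the number of clusters $N$ grows. We show that this limitation can be removed. We consider identical, independently oriented clusters in two dimensions (2D), whose positions are arbitrarily correlated but leave some gap between the clusters. A linear filter applied to the averaged CCF cancels the speckle background and all three- and four-cluster terms exactly, for every $N$. One inter-cluster term remains, and it is proportional to the scattering amplitude of a cluster. Under explicit nondegeneracy conditions, we prove that it can be separated uniquely without knowledge of the structure factor. This gives the single-cluster correlations and also the even angular harmonics of the amplitude. For a fluid without bond-orientational order, the required number of diffraction patterns stays bounded as $N\to\infty$, also in the presence of photon noise. The exact relations extend to isotropic three-dimensional (3D) systems.

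## I. INTRODUCTION

Angular correlations of scattered x-rays are studied for two purposes. Following Kam [1], they are averaged over many snapshots of identical particles in order to determine the structure of one particle. Following Wochner *et al.* [2], they are used to probe local symmetry in dense disordered matter. The first approach has produced reconstructions in 2D [3–5] and 3D [6,7], but its theory assumes that the intensities of different particles can be added. In a dense, coherently illuminated sample this assumption fails.

Kurta, Altarelli, Weckert and Vartanyants [8] quantified the difficulty on the basis of the theory of Ref. [9]. They found that the structural part of the normalized CCF decays as $1/N$, while the inter-cluster part hardly depends on $N$. In their simulations the structure was lost at $N=121$, and they recommended few clusters or a short coherence length.

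Later simulations of dilute systems showed that correlating different rings suppresses the inter-particle term [4,10], although Ref. [4] still advised using fewer than a few dozen particles. A signal-to-noise ratio independent of $N$ was derived for the incoherent sum of intensities [11]. The role of coherence in dense 2D systems was examined in Ref. [12]. The real-space transform of the CCF [13] applies to dense matter, but it returns intra- and inter-particle correlations together. We know of no earlier method that separates them exactly when the positional correlations are unknown.

In this paper we give such a separation for x-ray cross-correlation analysis (XCCA). The model of Ref. [8] is retained, with a nonzero gap between clusters and no other assumption on their positions in the basic identity, Eq. (12). We then remove the remaining interference term and bound the statistical error uniformly in $N$. All results are analytical.

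Several ingredients are borrowed. Short Patterson vectors have long been used to select intramolecular structure, for example in the rotation function [14] and in multi-target detection [15]. Our Eq. (12a) is the decoupling formula of small-angle x-ray scattering (SAXS) [16]. Eliminating an unknown common factor between two channels is the cross-relation method of blind deconvolution [17]. The uniqueness proof uses a theorem of Eremenko and Novikov [18].

The paper has the following plan. Sections II and III introduce the CCF and the model. The filtered CCF is obtained in Sec. IV, and the remaining inter-cluster term is removed in Sec. V. Section VI treats the number of diffraction patterns and Sec. VII treats 3D systems. The proofs follow the conclusions, in three appendices.

## II. THEORETICAL BACKGROUND

Let $f(q,\varphi)=\int\rho(\mathbf r)e^{-i\mathbf q\cdot\mathbf r}d\mathbf r$ be the amplitude of a cluster with projected electron density $\rho$. For $N$ clusters with centers $\mathbf R_k$ and orientations $\alpha_k$, the coherently scattered intensity is

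$$
I(q,\varphi)=\Big|\sum_{k=1}^N e^{-i\mathbf q\cdot\mathbf R_k}f(q,\varphi-\alpha_k)\Big|^2=\sum_n I_n(q)e^{in\varphi}. \tag{1}
$$

We expand the amplitude and intensity of one cluster in the same way,

$$
f=\sum_n f_n(q)e^{in\varphi},\qquad |f|^2=\sum_n L_n(q)e^{in\varphi}. \tag{2}
$$

Only even $n$ occur in the intensities. The Fourier components of the averaged two-ring CCF are

$$
C_n(q,q')=\langle I_n(q)I_n^*(q')\rangle, \tag{3}
$$

where the brackets denote the average over realizations of the sample.

The quantity sought in Ref. [8] is the structural term $\mathcal L^n=|L_n/L_0|^2$. For uniformly distributed orientations, that work obtained the estimate

$$
\big\langle |I_n/I_0|^2\big\rangle\approx \frac{\mathcal L^n(q)}{N}+2\langle J_n^2(qR)\rangle, \tag{4}
$$

where $J_n$ is a Bessel function and $R$ is the distance between two clusters. The first term dominates only for $N\ll\mathcal L^n/(2\langle J_n^2\rangle)$. This is the restriction that we remove.

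## III. MODEL OF A DISORDERED SYSTEM

### (a) Model

The density $\rho$ is nonnegative and may contain point scatterers. Its total charge is $Z$, and $a>0$ is the radius of the smallest disk about the cluster center that contains it. The angles $\alpha_k$ are uniform, mutually independent, and independent of the positions. The positions may have any joint distribution such that

$$|\mathbf R_{kk'}|\equiv|\mathbf R_k-\mathbf R_{k'}|\ge D>2a\qquad(k\neq k').$$

The gap $G=D-2a$ may be arbitrarily small, so densities up to close packing of the disks are allowed. We take $N$ as known. Until Sec. VI the detector is ideal.

Pair correlations of the positions are described by

$$
H(q)=S(q)-1=\frac1N\Big\langle\sum_{k\ne k'}J_0(qR_{kk'})\Big\rangle, \tag{5}
$$

where $S$ is the structure factor. We treat both a finite sample, bounded and with $N\ge2$, and the limit of an infinite fluid. In the latter case the forward peak is dropped, and

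$$
H(q)=\rho_0\int h(R)e^{-i\mathbf q\cdot\mathbf R}d\mathbf R. \tag{6}
$$

Here $\rho_0>0$ is the number density, and $h$ is integrable and equals $-1$ for $R<D$. In both cases $H$ is real, even, bounded, continuous and not identically zero. Its 2D inverse Fourier transform is constant in the disk $R<D$. The function $H$ is not assumed to be known.

### (b) Structural term

With $\mathbf r=(r,\theta)$, the harmonics of the amplitude are

$$
f_n(q)=(-i)^n\int\rho(\mathbf r)J_n(qr)e^{-in\theta}d\mathbf r. \tag{7}
$$

They are entire functions of $q$, even for even $n$, and $f_0$ is real.

If a cluster is built from identical spheres, the known form factor of a sphere can be divided out. Then $\rho$ and $a$ refer to the centers of the spheres. For the centered pentagon of Ref. [8] this gives $a=200$ nm and

$$
f_0=1+5J_0(qa),\qquad f_{10}=-5J_{10}(qa),\qquad f_{20}=5J_{20}(qa). \tag{8}
$$

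The full diameter of this cluster is 600 nm. In the examples below, $D$ is any value above 600 nm.

## IV. ARBITRARY NUMBER OF CLUSTERS IN THE SYSTEM

The inverse Fourier transform $P(\mathbf r)$ of $I(\mathbf q)$ is the Patterson function of the sample. Scatterers in different clusters are at least $G$ apart. For $r<G$, therefore, $P$ is exactly the sum of the $N$ rotated Patterson functions of one cluster.

Let $\psi(r)$ be a smooth function supported in $0<r<G$. For even $n\neq0$ we compute from each pattern the number

$$
T_n=\int\psi(r)e^{-in\theta}P(\mathbf r)\,d\mathbf r=\int_0^\infty w_n(q)I_n(q)\,q\,dq, \tag{9}
$$

where $w_n(q)=i^n\int\psi(r)J_n(qr)\,r\,dr$. In every realization,

$$
T_n=p_n\xi_n,\qquad \xi_n=\sum_{k=1}^Ne^{-in\alpha_k},\qquad p_n=\int_0^\infty w_nL_n\,q\,dq. \tag{10}
$$

Thus $T_n$ measures the random phasor sum of that realization, free of inter-cluster terms.

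We call the order $n$ *accessible* if $p_n\neq0$ for some $\psi$. This means that the $n$th harmonic of the Patterson function of a cluster does not vanish throughout $r<G$. It can be tested on the data, since $\langle|T_n|^2\rangle=N|p_n|^2$. The phase of $p_n$ stays free, as it does for a dilute system. For the pentagon, a function $\psi$ concentrated near $r=200$ nm selects the bonds from the center to the vertices. Then $p_n=10\psi(a)$ for every multiple $n$ of 10.

We now use $T_n$ as a reference and define

$$
X_0(q)=\frac{\langle I_0(q)\rangle}{N},\qquad
X_n(q)=\frac{\langle I_n(q)T_n^*\rangle}{Np_n^*}=\frac{1}{Np_n^*}\int_0^\infty w_n^*(q')C_n(q,q')\,q'dq'. \tag{11}
$$

Only the SAXS curve and the two-point CCF enter these definitions. As shown in Appendix A, *for every $N$ and every distribution of positions allowed in Sec. III,*

$$
X_0=L_0+Hf_0^2, \tag{12a}
$$

$$
X_n=L_n+2Hf_0f_n. \tag{12b}
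$$

Equation (12b) is exact. It contains no speckle background, and no three- or four-cluster correlation functions. At fixed density its terms keep their relative size as $N$ grows, in contrast to Eq. (4).

The same calculation gives the cross term between intra- and inter-cluster scattering in $\langle|I_n|^2\rangle$, denoted $S_2^n+S_3^n$ in Ref. [8]:

$$
\langle S_2^n+S_3^n\rangle=4NHf_0\,\mathrm{Re}(L_n^*f_n). \tag{13}
$$

It was negligible in the simulations of Ref. [8]. In general it is of the same order in $N$ as the structural part $N|L_n|^2$, and averaging does not remove it.

For the pentagon, with $x=qa$, $A_1=2\sin36^\circ$ and $A_2=2\sin72^\circ$, Eq. (12b) reads

$$
X_{10}=-10\big\{J_{10}(x)-J_{10}(A_1x)-J_{10}(A_2x)+H(q)[1+5J_0(x)]J_{10}(x)\big\}. \tag{14}
$$

The first three terms are the single-cluster result. The last is the entire effect of the other clusters.

## V. EFFECTS OF POSITIONAL CORRELATIONS

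The remaining terms in Eqs. (12) overlap with the structural ones, both in $q$ and in real space. However, they contain the same unknown factor $Hf_0$. Eliminating it gives

$$
2f_nX_0-f_0X_n=2f_nL_0-f_0L_n. \tag{15}
$$

In real space, $f$ extends to $r=a$ and $|f|^2$ extends to $r=2a$. The inverse transform of the left side, taken with the factor $e^{in\varphi}$, must therefore vanish for $r>3a$. This is a *linear* condition on the pair $(f_0,f_n)$, and its coefficients are measured.

The condition is informative because excluded volume forces $H$ to change sign at least $D/\pi$ times per unit of $q$, on average. For a wrong pair, the left side of Eq. (15) inherits these zeros. They are too many for a function of range $3a$.

To state the result we need three conditions.

(i) For at least one accessible $n$, the functions $f_0$ and $f_n$ have no common complex zero.

(ii) Either $D>3a$, or only finitely many zeros of $f_0$ are poles of a meromorphic continuation of $H$. If $H$ has no such continuation, this condition holds trivially.

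(iii) The charge within a distance $\delta$ of the rim $r=a$ is at least $\mathrm{const}\cdot\delta^\kappa$, for some $\kappa$ and all small $\delta$.

Appendix B proves the following statement.

*Let the system satisfy (i)–(iii). Consider any other cluster of radius at most $a$, with any pair function of the form (5) or (6). Suppose that it reproduces $X_0$ and, up to constant phases, the accessible $X_n$. Then it has the same $L_0$ and, up to these phases, the same accessible $L_n$. If it also satisfies (i), with the same $n$, then it has the same $H$, the same $f_0$ and, up to these phases, the same accessible $f_n$.*

The structural terms $\mathcal L^n$ are thus uniquely determined at any $N$ and any density allowed by the model. The proof also shows that no cluster of smaller radius fits the data, so $a$ need not be known exactly in advance.

The conditions are mild. Condition (iii) holds for point scatterers, spheres and uniform polygons. Condition (ii) holds for every finite sample, because $H$ is then entire.

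Moreover, (i) and (ii) are generic as soon as some accessible $f_n$ is not identically zero. A point scatterer of weight $t$ added at the center shifts $f_0$ by $t$ and leaves $f_n$ unchanged. Zeros and poles are countable and $p_n$ is affine in $t$, so the conditions fail for at most countably many $t$.

The pentagon satisfies all three conditions in *every* fluid. Indeed, $D>600\ \mathrm{nm}=3a$. The zeros of $J_{20}$ are real, and the nonzero ones have $|x|>20$. There $|J_0(x)|\le(2/\pi|x|)^{1/2}<1/5$, so $f_0\ne0$, while $f_0(0)=6$.

The proof also describes the recovery. Any nonzero solution of the linear condition gives the correct ratio $f_n/f_0$. The poles of this ratio determine $f_0$ up to a factor. The decomposition (12a) is then unique, and $L_0(0)=f_0(0)^2$ fixes the factor. Finally,

$$
L_n=X_n-2\,\frac{f_n}{f_0}\,(X_0-L_0). \tag{16}
$$

We stress that the amplitude harmonics $f_n$ are obtained, and not only the intensity harmonics. The neighbors of a cluster act as a holographic reference.

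As in Ref. [4], a three-point average links the phases of different orders. Equation (10) makes this relation exact in a dense system:

$$
\langle T_nT_{n'}T^*_{n+n'}\rangle=Np_np_{n'}p^*_{n+n'}\qquad(n,n'>0). \tag{17}
$$

Suppose that all multiples of the lowest even order allowed by the symmetry are accessible. Then Eq. (17) fixes all phases up to a rotation. We obtain $|f|^2$ and $\mathrm{Re}f=\sum_{n\ \mathrm{even}}f_ne^{in\varphi}$, and hence $(\mathrm{Im}f)^2$. Since $\mathrm{Im}f$ is real analytic, it is determined up to one overall sign. The whole density $\rho$ is therefore determined up to rotation and inversion.

## VI. FLUCTUATIONS AND THE NUMBER OF DIFFRACTION PATTERNS

We now average over $M$ independent patterns. Let $\chi(\mathbf r)$ be a smooth, rapidly decreasing window with angular dependence $e^{-in\theta}$. We write

$$\tilde\chi(\mathbf q)=\frac{1}{(2\pi)^2}\int\chi e^{i\mathbf q\cdot\mathbf r}d\mathbf r,\qquad \|\chi\|=\sup_{\mathbf r}\,(1+r/D)^4|\chi(\mathbf r)|.$$

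The windowed signal is $X_n[\chi]=\int\tilde\chi\,X_ne^{in\varphi}d\mathbf q$. From here on, $\psi$ includes its factor $e^{-in\theta}$.

One further assumption is needed. For functions $v$ with angular dependence $e^{-in\theta}$, $n\ne0$, we require

$$
\Big\langle\Big|\sum_{k\ne k'}v(\mathbf R_{kk'})\Big|^2\Big\rangle\le\Gamma N\|v\|^2, \tag{18}
$$

with $\Gamma$ independent of $N$. This says that the bond-orientational susceptibility is finite. It describes an ordinary fluid and excludes hexatic and crystalline order.

Given the sample, the photon coordinates $\mathbf q_i$ form a Poisson process of density $\Phi I(\mathbf q)$. The number $\nu=\Phi Z^2/D^2$ measures the photon count per cluster. From each pattern we compute

$$
Y=\Phi^{-2}\sum_{i\ne j}\tilde\chi(\mathbf q_i)\tilde\psi^*(\mathbf q_j). \tag{19}
$$

Appendix C shows that $\langle Y\rangle_M/(Np_n^*)$ is an unbiased estimate of $X_n[\chi]$, and that its variance obeys

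$$
\sigma_M^2\le\frac{K}{M}\,Z^4\|\chi\|^2\Big(1+\Gamma+\frac1\nu\Big)\Big(1+\frac{Z^4\|\psi\|^2}{\nu|p_n|^2}\Big). \tag{20}
$$

Here and below, $K$ denotes numerical constants. The choice $\chi=\psi$ estimates $|p_n|^2$ itself. The variance of the SAXS estimate of $X_0[\chi]$ is at most $KZ^4\|\chi\|^2(1+1/\nu)/M$.

*These bounds do not contain $N$.* An accuracy $\varepsilon$ is reached with $M=O(\varepsilon^{-2})$ patterns, however large the coherently illuminated sample is.

A finite detector also causes an error that is uniform in $N$. A smooth cutoff of $\tilde\psi$ at $q_{\max}$ changes $\psi$ by a function $\delta\psi$, whose norm decreases faster than any power of $q_{\max}$. The resulting bias in $X_n[\chi]$ is at most

$$
K(1+\Gamma)Z^4\|\chi\|\,\|\delta\psi\|/|p_n|. \tag{21}
$$

It remains to pass from $X_n$ to $L_n$. Consider samples of growing size whose pair distribution converges, on bounded regions, to that of a fluid satisfying (i)–(iii). Appendix C shows that a fit of Eqs. (12) converges in probability to the true $L_0$ and $|L_n|$ as $M,N\to\infty$, *with no condition on the ratio $M/N$*. For a given accuracy and confidence, one value of $M$ therefore suffices for all large $N$. We do not obtain a rate for this deconvolution in general.

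For point scatterers the rate is explicit. In this case $L_n(q)=\sum_jc_jJ_n(qd_j)$, where $d_j$ are the distances within a cluster. Take a window of unit height and half-width $\delta$ that contains only the distance $d_j$. Suppose that the mean density of neighboring centers never exceeds $\rho_{\max}$.

In real space, the last term of Eq. (12b) is the convolution of this density with two harmonics of $\rho$, each of total variation at most $Z$. Its modulus is thus at most $2\rho_{\max}Z^2$, and

$$
\big|X_n[\chi]-i^nc_j\big|\le8\pi\rho_{\max}Z^2d_j\,\delta. \tag{22}
$$

The same bound holds for $n=0$. The norm $\|\chi\|$ stays bounded as $\delta\to0$. Hence $\delta=O(\varepsilon)$ and $M=O(\varepsilon^{-2})$ give the coefficients $c_j$ to accuracy $\varepsilon$, for all $N$. This covers the noise-free, form-factor-normalized data of the pentagon.

## VII. THREE-DIMENSIONAL SYSTEMS

Let the clusters be independently and uniformly oriented in 3D, with the same gap condition. Assume an isotropic ensemble and a flat Ewald sphere. Then $\langle I(\mathbf q)I(\mathbf q')\rangle$ is known for all pairs of vectors, since any pair can be rotated into the detector plane.

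We replace $e^{-in\theta}$ in Eq. (9) by the spherical harmonic $Y_{\ell m}^*$, with even $\ell>0$. This defines $T_{\ell m}$ for the sample and $p_{\ell m}$ for a single cluster. Let $\bar f$ be the orientational average of $f$, and replace $J_0(x)$ by $\sin x/x$ in Eq. (5). Then $X_0=\overline{|f|^2}+H\bar f^{\,2}$, and Appendix A gives

$$
\frac1N\sum_m\langle I_{\ell m}(q)T_{\ell m}^*\rangle=\sum_m\big[L_{\ell m}(q)+2H\bar f f_{\ell m}(q)\big]p^*_{\ell m}. \tag{23}
$$

The left side is a radial integral of a Legendre coefficient of the measured CCF.

Equation (23) has the form of Eq. (12b), with $\sum_mL_{\ell m}p^*_{\ell m}$ and $\sum_mf_{\ell m}p^*_{\ell m}$ in place of $L_n$ and $f_n$. The uniqueness statement of Sec. V therefore holds under the corresponding conditions.

The scalar products of the vectors $p_{\ell m}$ for different $\psi$ are measured by $\sum_m\langle T_{\ell m}T'^*_{\ell m}\rangle/N$. If these vectors span the $(2\ell+1)$-dimensional space, we recover Kam's dilute-limit invariants $\sum_mL_{\ell m}(q)L^*_{\ell m}(q')$ from a concentrated solution.

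## VIII. CONCLUSIONS

The upper limit on the number of clusters found in Ref. [8] belongs to the single-ring CCF, and not to the diffraction data. Correlating each pattern with its own short Patterson vectors gives the exact relations (12). These determine the structural terms, and the even harmonics of the amplitude, without dilution, reduced coherence or a model of the structure factor. In a fluid, the required number of patterns does not grow with the size of the sample.

The method has limits. It needs independent orientations, a gap between clusters, and some anisotropy at distances below that gap. A narrow gap can make $p_n$ small, which raises the photon count and resolution required by Eqs. (20) and (21). The general deconvolution of Sec. V may be poorly conditioned. The bound (20) covers neither the three-point average (17) nor 3D samples. Sharp stability estimates and orientationally coupled clusters are left for future work.

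## APPENDIX A

Here we derive Eqs. (12), (13) and (23). From Eqs. (1) and (10),

$$
I\xi_n^*=\sum_{j,k,k'}e^{-i\mathbf q\cdot\mathbf R_{kk'}}f(q,\varphi-\alpha_k)f^*(q,\varphi-\alpha_{k'})e^{in\alpha_j}.
$$

We average over the orientations at fixed positions. Terms with $j\notin\{k,k'\}$ vanish, because $\langle e^{in\alpha_j}\rangle=0$. Each term with $j=k=k'$ gives $L_ne^{in\varphi}$.

For $k\ne k'$, the choice $j=k$ gives $f_nf_0e^{in\varphi}$, and $j=k'$ gives $f_0f_{-n}^*e^{in\varphi}$, each multiplied by the positional phase factor. By Eq. (7), $f_{-n}^*=f_n$ for even $n$. Therefore

$$
\langle I\xi_n^*\rangle_\alpha=e^{in\varphi}\Big[NL_n+2f_0f_n\sum_{k\ne k'}e^{-i\mathbf q\cdot\mathbf R_{kk'}}\Big]. \tag{A1}
$$

Multiplying by $e^{-in\varphi}$ and averaging over $\varphi$ turns each exponential into $J_0(qR_{kk'})$. The average over positions then gives Eq. (12b). Isotropy of the positions has not been used.

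Omitting the factor $\xi_n^*$ gives Eq. (12a). The inter-cluster part of $I_n$ is $I_n-L_n\xi_n$, and its correlation with $\xi_n^*$ is $2NHf_0f_n$. This gives Eq. (13).

In 3D, $T_{\ell m}=\sum_kt_m(\Omega_k)$, where $t_m(\Omega)=\sum_{m'}\mathcal D^\ell_{mm'}(\Omega)p_{\ell m'}$ and $\mathcal D^\ell$ is the Wigner matrix. Since $\langle t_m\rangle=0$, the same terms survive. For any function $F$, orthogonality of the Wigner matrices gives

$$
\langle F(\Omega^{-1}\mathbf q)\,t_m^*(\Omega)\rangle=\frac{Y_{\ell m}(\hat{\mathbf q})}{2\ell+1}\sum_{m'}F_{\ell m'}(q)p^*_{\ell m'}.
$$

We apply this to $F=|f|^2$ and to $F=f+f^*$, whose coefficients for even $\ell$ are $2f_{\ell m}$. We then project on $Y_{\ell m}$ and sum over $m$. The identity $\sum_m|Y_{\ell m}|^2=(2\ell+1)/4\pi$ turns the positional factor into its spherical average, and Eq. (23) follows.

## APPENDIX B

Here we prove the uniqueness statement of Sec. V. We say that a function of $q$ has *range* $\tau$ if it is the Fourier transform of a finite measure on $[-\tau,\tau]$. By Bessel's integral, $f_n$ has range $a$ and $L_n$ has range $2a$. The range of a product is the sum of the ranges.

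Let $\mathcal N_E(Q)$ count the complex zeros of $E$ in $|q|\le Q$, with multiplicity. We use two published theorems.

*Cartwright–Levinson* [19]. If $E\not\equiv0$ is the Fourier transform of a finite measure whose support has a convex hull of length $\lambda$, then $\mathcal N_E(Q)=\lambda Q/\pi+o(Q)$.

The measure corresponding to $f_0$ is nonnegative and has convex hull $[-a,a]$. Hence

$$
\mathcal N_{f_0}(Q)=\frac{2aQ}{\pi}+o(Q),\qquad \mathcal N_E(Q)\le\frac{2\tau Q}{\pi}+o(Q) \tag{B1}
$$

for every $E\not\equiv0$ of range $\tau$.

*Eremenko–Novikov* (Ref. [18], Theorem 1). Let $\beta\not\equiv0$ be a real, continuous, polynomially bounded function on the line, whose Fourier transform vanishes on $(-D,D)$. Then the number $s(Q)$ of its sign changes on $[0,Q]$ satisfies $\liminf s(Q)/Q\ge D/\pi$.

**Zeros forced by excluded volume.** Let $B(q)\not\equiv0$ be real, even, continuous and polynomially bounded. Suppose that its 2D inverse transform is constant in the disk $R<D$. We claim that

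$$
B\text{ has at least }2DQ/\pi-o(Q)\text{ distinct zeros in }[-Q,Q]. \tag{B2}
$$

The inverse transform of $q^2B$ vanishes in the disk. Let $\eta$ be a smooth even function supported in $(-D,D)$, with one-dimensional transform $\hat\eta$. By the Paley–Wiener theorem, $\hat\eta(|\mathbf q|)$ is the 2D transform of a smooth function supported in that disk. Consequently,

$$
\int_{-\infty}^\infty|q|^3B\hat\eta\,dq=\frac1\pi\int q^2B\,\hat\eta(|\mathbf q|)\,d\mathbf q=0.
$$

For odd $\eta$ the left side vanishes by symmetry. The transform of $|q|^3B$ thus vanishes on $(-D,D)$. The Eremenko–Novikov theorem and the evenness of $B$ give (B2).

**The ratio $f_n/f_0$.** Let $\tilde f_0$ and $\tilde f_n$ have range $a$, and suppose that $2\tilde f_nX_0-\tilde f_0X_n$ has range $3a$. Put $W=f_0\tilde f_n-\tilde f_0f_n$. By Eqs. (12),

$$
E\equiv2Hf_0W=(2\tilde f_nX_0-\tilde f_0X_n)-(2\tilde f_nL_0-\tilde f_0L_n) \tag{B3}
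$$

has range $3a$.

Assume that $W\not\equiv0$. Then $E\not\equiv0$, and $E/(2f_0W)$ is a meromorphic continuation of $H$. It has no real poles, because $H$ is bounded. Every real zero of $H$ is therefore a zero of $E$. For $D>3a$ this already contradicts (B1) and (B2).

Otherwise we use the second alternative in (ii). At every point that is not a pole of $H$, the order of the zero of $E$ is at least the sum of the orders for $H$ and $f_0$. Only finitely many zeros of $f_0$ are excluded, so

$$
\frac{6aQ}{\pi}+o(Q)\ge\mathcal N_E(Q)\ge\frac{2DQ}{\pi}+\frac{2aQ}{\pi}-o(Q).
$$

This contradicts $D>2a$. Hence $W\equiv0$.

**The common factor.** Let primes denote a second system with the same data. We absorb the constant phases into $f_n'$ and $L_n'$. By Eq. (15), each pair $(f_0',f_n')$ satisfies the linear condition. Therefore $f_n'=cf_n$ for all accessible $n$, where $c=f_0'/f_0$.

By (i), $c$ is entire. It is also even and real on the real axis. Since $f_0'=cf_0$, the count (B1) shows that the second cluster has radius $a$, and that $\mathcal N_c(Q)=o(Q)$. The Hadamard products of $f_0$ and $f_0'$ give $c=c(0)\prod_j(1-q^2/z_j^2)$. Its zeros have density zero, so $c$ has zero exponential type.

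On the imaginary axis $J_0(iy)$ is positive and increasing for $y>0$, with logarithmic derivative at most 1. For large $y$, condition (iii) with $\delta=1/y$ gives

$$
f_0(iy)\ge\mathrm{const}\cdot y^{-\kappa}J_0(iya),\qquad 0<f_0'(iy)\le Z'J_0(iya).
$$

Thus $c$ is polynomially bounded on this axis. By the Phragmén–Lindelöf theorem [19], $c$ is a polynomial in $q^2$.

**The structural terms.** Equality of the SAXS curves gives

$$
L_0'-L_0=f_0^2B,\qquad B=H-c^2H'. \tag{B4}
$$

In real space, multiplication by $c^2$ is a differential operator. The inverse transform of $B$ is therefore constant for $R<D$.

If $B\not\equiv0$, then (B2) gives $L_0'-L_0$ at least $2DQ/\pi-o(Q)$ zeros. But this function has range $2a<D$, which contradicts (B1). Hence $H=c^2H'$ and $L_0'=L_0$. It follows that $H'f_0'f_n'=Hf_0f_n$, and Eq. (12b) gives $L_n'=L_n$.

If the second cluster also satisfies (i), the polynomial $c$ has no zeros and is constant. Since $L_0(0)=Z^2$, this constant is 1. This completes the proof.

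In 3D the same proof applies, with spherical Bessel functions in place of $J_n$ and $q^4B$ in place of $|q|^3B$.

## APPENDIX C

Here we prove the statistical statements of Sec. VI.

**Fluctuations of the sample.** Write $U=\int\chi P\,d\mathbf r=\sum_{k,k'}U_{kk'}$, where $U_{kk'}$ is the contribution of clusters $k$ and $k'$. Since $2a<D$,

$$|U_{kk'}|\le16Z^2\|\chi\|(1+R_{kk'}/D)^{-4}.$$

The disks of radius $D/2$ about the centers are disjoint. Comparison with an integral gives $\sum_k(1+|\mathbf r-\mathbf R_k|/D)^{-4}\le K$ for every $\mathbf r$. Consequently $|U|\le KNZ^2\|\chi\|$, and changing one angle $\alpha_k$ changes $U$ by at most $b=KZ^2\|\chi\|$.

Let $n\ne0$, and write $U=U_0+U_1$, where $U_0$ is the average over orientations at fixed positions. The terms with $k=k'$ average to zero. Thus $U_0=\sum_{k\ne k'}v(\mathbf R_{kk'})$, where $v$ is $\chi$ convolved twice with the angular average of $\rho$. We have $\|v\|\le16Z^2\|\chi\|$, so Eq. (18) gives $\langle|U_0|^2\rangle\le K\Gamma Nb^2$.

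Revealing the angles one at a time represents $U_1$ as the final value of a martingale $V_k$, with increments bounded by $b$. Therefore $\langle|V_k|^2\rangle\le kb^2$. In the expansion of $|V_k|^4$, the term linear in the increment has zero mean, and the others give

$$
\langle|V_k|^4\rangle\le\langle|V_{k-1}|^4\rangle+8b^2\langle|V_{k-1}|^2\rangle+3b^4.
$$

Summation yields $\langle|U_1|^4\rangle\le4N^2b^4$.

The sum $\xi_n$ is independent of $U_0$, with $\langle|\xi_n|^2\rangle=N$ and $\langle|\xi_n|^4\rangle=2N^2-N$. The Cauchy–Schwarz inequality now gives

$$
\langle|U|^2\rangle\le K(1+\Gamma)Nb^2,\qquad\langle|UT_n^*|^2\rangle\le K(1+\Gamma)N^2b^2|p_n|^2. \tag{C1}
$$

Applying the first bound to both $\chi$ and $\delta\psi$, and using Cauchy–Schwarz again, proves Eq. (21).

**Photon noise.** Given the sample, the mean of $Y$ is $UT_n^*$, so the estimate is unbiased. The moment formulas of a Poisson process give the conditional variance

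$$
\frac1\Phi\int I\,|\tilde\chi T_n^*+\tilde\psi^*U|^2d\mathbf q+s_\chi s_\psi+\frac1{\Phi^2}\Big|\int I\tilde\chi\tilde\psi\,d\mathbf q\Big|^2
\le2\big(s_\chi|T_n|^2+s_\psi|U|^2+s_\chi s_\psi\big), \tag{C2}
$$

where $s_\chi=\Phi^{-1}\int I|\tilde\chi|^2d\mathbf q$.

Let $g$ be the convolution of $\chi$ with the density of the whole sample. By Parseval's theorem, $s_\chi=(2\pi)^{-2}\Phi^{-1}\int|g|^2d\mathbf r$. The packing bound gives $\sup|g|\le KZ\|\chi\|$, and $\int|g|\,d\mathbf r\le KNZD^2\|\chi\|$. Hence

$$
s_\chi\le KNZ^4\|\chi\|^2/\nu. \tag{C3}
$$

Adding (C1) and the average of (C2), and dividing by $MN^2|p_n|^2$, proves Eq. (20). For $n=0$, the estimate $(N\Phi)^{-1}\sum_i\tilde\chi(\mathbf q_i)$ has variance at most $(\langle|U|^2\rangle+\langle s_\chi\rangle)/N^2$ per pattern. The bound $|U|\le KNZ^2\|\chi\|$ and (C3) give the stated result.

**Convergence of the fit.** We fit within the following class, which is assumed to contain the true system. The cluster is a nonnegative measure in $r\le a$, with charge in a fixed closed interval of positive numbers. The radial function $\rho_0h$ is constant for $R<D$ and lies within a fixed bounded, integrable envelope. This class is compact in the weak topologies.

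Choose finitely many accessible orders, including the one in (i). For these orders and for $n=0$, choose a countable dense family of smooth windows of compact support. Include the functions $\psi$, and for $n=0$ use windows of zero integral, which removes the forward peak.

Enumerate the quantities $X_0[\chi]$ and $X_n[\chi]p_n^*$ as $O_1,O_2,\dots$. Each is continuous on the class. Equality of all $O_j$ for two systems implies equality of $X_0$, of $|p_n|$, and of $X_n$ up to a phase. The fit minimizes

$$\sum_j2^{-j}\min(1,|\hat O_j-O_j|),$$

where $\hat O_j$ are the estimates from the data.

The variance of each $\hat O_j$ tends to zero as $M\to\infty$, uniformly in $N$. Its mean tends to the value for the fluid as $N\to\infty$. The misfit of the true system therefore tends to zero in probability. By the triangle inequality, so does the distance between the fitted and the true $O_j$.

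By compactness, the fitted system approaches the set of systems that reproduce all $O_j$ exactly. The proof in Appendix B used only that $H'$ is real, even, bounded and continuous, with an inverse transform that is constant for $R<D$. It therefore applies to every system in this set, and all of them have the true $L_0$ and $|L_n|$. These functions depend continuously on the cluster, uniformly on bounded intervals of $q$. This proves the convergence stated in Sec. VI.
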